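\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cl}[2][X]{\mathrm{cl}_{#1}(#2)}
\newcommand{\poset}{\mathbb{P}}
\newcommand{\PFA}{\mathbf{PFA}}
\newcommand{\MA}{\mathbf{MA}(\omega_1)}
\newcommand{\bnum}{\mathfrak{b}}
\newcommand{\Pint}{\mathfrak{p}}

\newtheoremstyle{numberfirst}
     {11pt}
     {11pt}
     {}
     {}
     {\bfseries}
     {}
     {.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{ #3}}

\theoremstyle{numberfirst}

\newtheorem{ques}{Question}[section]
\newtheorem{lemma}[ques]{Lemma}
\newtheorem{propo}[ques]{Proposition}
\newtheorem{thm}[ques]{Theorem}

\title{Martin's axiom and discrete generation at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dow and Hern\'andez-Guti\'errez showed that, under $\PFA$, discrete generation passes from a locally compact space of countable tightness to its one-point compactification. We give a short elementary proof of their theorem. The proof needs only Martin's axiom for $\omega_1$ dense sets.
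\end{abstract}

\maketitle

\section*{}

Throughout, spaces are Hausdorff.\vskip6pt

A space $X$ is called \emph{discretely generated} if each point in the closure of a set $A\subset X$ already lies in the closure of a discrete subspace of $A$. The notion is due to Dow, Tkachenko, Tkachuk and Wilson \cite{dttw}, who showed that sequential spaces and compact spaces of countable tightness have this property, while some compact spaces do not. Alas, Junqueira and Wilson asked whether it can be lost by adding a point at infinity.

\begin{ques}\cite{ajw}\label{question}
Does discrete generation pass from a locally compact space to its one-point compactification?
\end{ques}

Consistently it does not. There are first countable counterexamples under CH \cite{ajw} and in the presence of a Souslin line \cite{aurichi}, and there is a counterexample whenever $\Pint=\mathrm{cof}(\mathcal{M})$ \cite{hg}. In the other direction, Dow and Hern\'andez-Guti\'errez \cite{dhg} proved that under $\PFA$ the answer is positive for spaces of countable tightness. Our aim is to simplify the proof of this result. We obtain it in the following form.

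\begin{thm}\label{main}
Assume $\MA$. If $X$ is locally compact, countably tight and discretely generated, then the one-point compactification of $X$ is discretely generated.
\end{thm}

Since ccc posets are proper, $\PFA$ implies $\MA$, so this includes the theorem of \cite{dhg}. It also shows that the consistency of the conclusion requires no large cardinals. By the examples above, neither the set-theoretic hypothesis nor countable tightness can be omitted.

The only earlier proof we know is the one in \cite{dhg}. It has two cases, according to whether the given set has a countable subset that clusters at infinity, and we keep this division. In \cite{dhg} the first case is handled with a free $\omega_1$-sequence, a system of zero sets around it and two auxiliary posets. Here all of that is replaced by one dominating function (Proposition \ref{countable}). The second case is handled in \cite{dhg} with Shapirovski\u{\i}'s theorem on point-countable $\pi$-bases and a proper poset that has elementary submodels as side conditions. Here we use a poset of finite sets of ordinals, which turns out to be ccc (Theorem \ref{uncountable}). No $\pi$-base is needed, because the neighborhoods that left-separate a sequence are, by countable tightness, already point-countable on its closure. Both cases rest on the same short recursion (Lemma \ref{sequence}).

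Several ingredients are borrowed. Forcing a discrete subspace by finite approximations is a classical method in the study of S- and L-spaces under Martin's axiom; see Szentmikl\'ossy \cite{szent} and Balogh \cite{balogh}. Our use of compactness in a finite power to amalgamate two conditions is adapted from the properness argument in \cite{dhg}. Lemma \ref{sequence} is a variant of the usual construction of free sequences, which goes back to Arhangel'ski\u{\i}, and the use of a dominating function to cover a family of sets modulo finite sets is standard (see \cite{vd}).

\section{Preliminaries}

The closure of $A$ in $X$ is written $\cl{A}$. A space is \emph{countably tight} if each point in the closure of a set lies in the closure of a countable subset of that set. An \emph{accumulation point} of $A$ is a point all of whose neighborhoods meet $A$ in an infinite set.

Let $X$ be locally compact. We call $A\subset X$ \emph{bounded} if $\cl{A}$ is compact, and \emph{unbounded} otherwise. Subsets, closures and finite unions of bounded sets are bounded, and every bounded set is contained in a bounded open set. In the one-point compactification $X\cup\{\infty\}$, the point $\infty$ is in the closure of $A\subset X$ exactly when $A$ is unbounded.

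The axiom $\MA$ says that, given a ccc poset and $\omega_1$ dense subsets of it, some filter meets all of them. It implies $\bnum>\omega_1$, which means that for any functions $f_\alpha:\omega\to\omega$, $\alpha<\omega_1$, there is $f:\omega\to\omega$ such that each set $\{n<\omega:f(n)<f_\alpha(n)\}$ is finite. We also use the $\Delta$-system lemma: every uncountable family of finite sets has an uncountable subfamily in which all pairs of distinct members have the same intersection. These facts can be found in \cite[Chapter II]{kunen}.

\section{Unbounded discrete sets}

In this section $X$ is a locally compact, countably tight space. We will show under $\MA$ that every unbounded subset of $X$ contains an unbounded discrete set. The first step is a ZFC lemma.

\begin{lemma}\label{sequence}
Suppose that $A\subset X$ is unbounded and that all its countable subsets are bounded. Then there are a set $B=\{a_\xi:\xi<\omega_1\}\subset A$ and bounded open sets $V_\xi$, $\xi<\omega_1$, with the following properties, where $C_\xi=\cl{\{a_\eta:\eta<\xi\}}$.
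\begin{itemize}
\item[(a)] $C_\xi$ is compact and $a_\xi\notin C_\xi$ for every $\xi<\omega_1$.
\item[(b)] $\cl{B}=\bigcup_{\xi<\omega_1}C_\xi\subset\bigcup_{\xi<\omega_1}V_\xi$.
\item[(c)] $B$ is not covered by finitely many of the sets $V_\xi$.
\end{itemize}
In particular, $B$ is unbounded.
\end{lemma}
\begin{proof}
List the finite subsets of $\omega_1$ as $\{F_\xi:\xi<\omega_1\}$, each one appearing uncountably often. At step $\xi$ the set $C_\xi$ is compact by hypothesis. Choose a bounded open set $V_\xi\supset C_\xi$ and then, using that $A$ is unbounded, a point
$$
a_\xi\in A\setminus\Big(V_\xi\cup\bigcup\{V_\eta:\eta\in F_\xi\cap\xi\}\Big).
$$
This gives (a), and (b) follows from countable tightness. If $F\subset\omega_1$ is finite, there is $\xi$ with $F_\xi=F\subset\xi$, and then $a_\xi\notin\bigcup_{\eta\in F}V_\eta$. This proves (c). By (b) and (c), $\cl{B}$ is not compact.
\end{proof}

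We now treat the two cases, beginning with countable sets.

\begin{propo}\label{countable}
Assume $\bnum>\omega_1$. Then every countable unbounded set $A\subset X$ contains an unbounded discrete set.
\end{propo}
\begin{proof}
Write $A=\{x_n:n<\omega\}$ and choose a bounded open neighborhood $U_n$ of each $x_n$. Call a set $T\subset A$ \emph{thin} if $T\cap U_n$ is finite for all $n<\omega$. Thin sets are discrete, since the sets $U_n$ cover $A$. So suppose, towards a contradiction, that every thin set is bounded. Let $S$ be the set of all points of $X$ that are accumulation points of some thin set.

We claim that $S$ is bounded. By Lemma \ref{sequence}, it suffices to show that every set $\{y_\alpha:\alpha<\omega_1\}\subset S$ is bounded, where repetitions are allowed. For each $\alpha$, let $T_\alpha$ be a thin set that accumulates at $y_\alpha$, and choose $f_\alpha:\omega\to\omega$ such that $T_\alpha\cap U_n\subset\{x_i:i<f_\alpha(n)\}$ for all $n$. Let $f$ eventually dominate every $f_\alpha$ and put
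$$
T=A\setminus\bigcup_{n<\omega}\big(U_n\setminus\{x_i:i<f(n)\}\big).
$$
Then $T$ is thin, and hence bounded. Each $T_\alpha\setminus T$ is finite, because it is covered by the finitely many finite sets $T_\alpha\cap U_n$ with $f(n)<f_\alpha(n)$. Therefore $y_\alpha\in\cl{T}$ for all $\alpha$, and the claim follows.

Take a bounded open set $V\supset S$. As $A$ is unbounded, we can choose distinct points $t_n\in A\setminus(V\cup U_0\cup\dots\cup U_n)$ for $n<\omega$. The infinite set $\{t_n:n<\omega\}$ is thin, hence bounded, so it has an accumulation point. This point belongs to $S$, but it is not in $V$ because $V$ is open and contains no $t_n$. This is a contradiction.
\end{proof}

\begin{thm}\label{uncountable}
Assume $\MA$. If $A\subset X$ is unbounded and all its countable subsets are bounded, then $A$ contains an unbounded discrete set.
\end{thm}
\begin{proof}
Let $B$, $a_\xi$, $C_\xi$ and $V_\xi$ be as in Lemma \ref{sequence}. By (a), each $a_\xi$ has a bounded open neighborhood $U_\xi$ with $\cl{U_\xi}\cap C_\xi=\emptyset$. Notice that
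$$
(\ast)\qquad a_\xi\notin U_\eta\quad\text{whenever }\xi<\eta<\omega_1.
$$
Let $\poset$ consist of the finite sets $p\subset\omega_1$ such that $a_\eta\notin U_\xi$ for all distinct $\xi,\eta\in p$, ordered by reverse inclusion.

\vskip6pt
\noindent{\it Claim.} $\poset$ is ccc.
\vskip6pt

By the $\Delta$-system lemma, it is enough to find two compatible conditions among $r\cup q_i$, $i<\omega_1$, where the sets $q_i$ are pairwise disjoint and all have the same size $n\geq1$. Membership in $\poset$ depends only on pairs, so it suffices to find $i\neq j$ with $q_i\cup q_j\in\poset$.

Let $K=\cl{B}\cup\{\infty\}$, a compact subspace of the one-point compactification of $X$. Let $z_i\in K^n$ list the points $a_\xi$ with $\xi\in q_i$. Since $K^n$ is compact, there is $z\in K^n$ such that every neighborhood of $z$ contains $z_j$ for uncountably many $j$. By (b), there is $\gamma<\omega_1$ such that all coordinates of $z$ lie in $C_\gamma\cup\{\infty\}$. Choose $i$ with $\min q_i\geq\gamma$ and let
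$$
W=\bigcup\{\cl{U_\xi}:\xi\in q_i\}.
$$
This is a compact subset of $X$ that misses $C_\gamma$, so $(K\setminus W)^n$ is a neighborhood of $z$. It contains $z_j$ for uncountably many $j$, and we choose such a $j$ with $\min q_j>\max q_i$. If $\xi\in q_i$ and $\eta\in q_j$, then $a_\eta\notin U_\xi$ because $a_\eta\notin W$, and $a_\xi\notin U_\eta$ by $(\ast)$. Thus $q_i\cup q_j\in\poset$, which proves the Claim.

\vskip6pt
For each finite $F\subset\omega_1$, let $V_F=\bigcup_{\xi\in F}V_\xi$ and
$$
E_F=\{p\in\poset:a_\eta\notin V_F\text{ for some }\eta\in p\}.
$$
To see that $E_F$ is dense, take $p\in\poset$ and $\delta<\omega_1$ with $p\subset\delta$. The set $V_F\cup C_\delta\cup\bigcup_{\xi\in p}U_\xi$ is bounded and $B$ is not, so some $a_\eta$ lies outside it. Since $a_\eta\notin C_\delta$, we have $\eta\geq\delta$. Together with $(\ast)$, this shows that $p\cup\{\eta\}$ is a condition, and it belongs to $E_F$.

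By $\MA$, there is a filter $G\subset\poset$ that meets every $E_F$. Let $D=\{a_\xi:\xi\in\bigcup G\}$. Any two elements of $\bigcup G$ lie in a common condition, so $U_\xi\cap D=\{a_\xi\}$ for every $\xi\in\bigcup G$. Hence $D$ is a discrete subset of $A$. By (b), the open sets $V_\xi$ cover $\cl{D}$. No finite number of them covers $D$, because $G$ meets every $E_F$. So $D$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is not compact. Let $Y=X\cup\{\infty\}$ be its one-point compactification, and let $A\subset Y$ and $y\in\cl[Y]{A}\setminus A$. If $y\in X$, then $y\in\cl{A\cap X}$, and the required discrete set exists because $X$ is discretely generated. If $y=\infty$, then $A$ is an unbounded subset of $X$. When $A$ has a countable unbounded subset we apply Proposition \ref{countable} to that subset, and otherwise we apply Theorem \ref{uncountable} to $A$. Either way we obtain an unbounded discrete set $D\subset A$, and then $\infty\in\cl[Y]{D}$.
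\end{proof}

\end{document}
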